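\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\caB}{\mathcal B}
\newcommand{\caC}{\mathcal C}
\newcommand{\caD}{\mathcal D}
\newcommand{\caL}{\mathcal L}
\newcommand{\caN}{\mathcal N}
\newcommand{\caO}{\mathcal O}
\newcommand{\caP}{\mathcal P}
\newcommand{\caT}{\mathcal T}
\newcommand{\caU}{\mathcal U}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

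\begin{document}

\title[Arbitrary interactions on the complete graph]
{Quantum spins with arbitrary interactions\\ on the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider quantum spin systems on the complete graph, with any spin and any permutation-invariant $k$-body interaction. At every positive temperature, the generating function of the averaged spin density is shown to converge, and the corresponding measure on extremal states is identified. No symmetry, uniqueness or non-degeneracy is assumed. We express the generating function to all orders through finite-dimensional Laplace integrals, uniformly across phase transitions, and deduce complete asymptotic expansions. The error in the limit is $O(1/\log n)$ for $n$ sites, and a spin-1 model with pair interactions shows that this is optimal.
\end{abstract}

\maketitle

{\small\tableofcontents}

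\section{Introduction}

We study the Gibbs states of $n$ quantum spins on the complete graph, as $n\to\infty$, through the generating function
\begin{equation}\label{Phi}
\Phi_n(A)=\Bigl\langle\exp\Bigl\{\frac1n\sum_{i=1}^nA_i\Bigr\}\Bigr\rangle_{n,\beta}.
\end{equation}
Here $A_i$ is a fixed matrix $A$ acting at the site $i$. Bj\"ornberg, Fr\"ohlich and Ueltschi \cite[Theorems 2.1--2.3]{BFU} found the limit of \eqref{Phi} for the isotropic and anisotropic Heisenberg models (with $A=hS^{(1)}$) and for the interchange model. In each case it is the Laplace transform of the invariant measure on one orbit of the symmetry group. Their proofs diagonalise the Hamiltonian by representation theory. That method was extended to orthogonally invariant models by Ryan \cite{Rya}, and to two-block models by Bj\"ornberg, Rosengren and Ryan \cite{BRR}; the limit theorem of \cite{BRR} assumes that the optimiser of the free energy is unique up to symmetry.

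Let us recall what is known for general interactions. By the work of Fannes, Spohn and Verbeure \cite{FSV} and of Raggio and Werner \cite{RW}, the free energy is the minimum of a function $F$ of a one-site density matrix $\rho$. Every limit point of the Gibbs states is a mixture $\int\rho^{\otimes\infty}\dd\mu(\rho)$, with $\mu$ supported on the set $M$ of minimisers. See \cite{vdV} for a discussion of convergence in models with symmetry, and \cite{Ola} for a recent application to multipartite graphs. If $M$ is a single orbit of the symmetry group, this determines $\mu$. Otherwise it does not say which minimisers occur, what their weights are, or whether the Gibbs states converge. For classical spins such questions are treated by Laplace's method \cite{EN,Bol}, which starts from the joint law of the spin densities. Non-commuting spin densities have no joint law.

We settle these questions for every spin, every interaction and every $\beta<\infty$:
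\begin{enumerate}
\item The function $\Phi_n$ converges, and $\mu$ is the limit of explicit measures on the set of density matrices.
\item The numerator and the denominator of $\Phi_n$ have complete asymptotic expansions in powers of $n$ and $\log n$, however singular $M$ may be.
\item Both are given to all orders by Laplace integrals with phase $F$. This holds uniformly in the interaction, hence throughout every critical window, and for matrices $A$ as large as $\sqrt n$.
\end{enumerate}
The leading amplitude contains a factor $\prod\frac{\omega/2}{\sinh(\omega/2)}$ over oscillator frequencies. This factor is known in physics from the static-path approximation with RPA corrections \cite{PBB}. At zero temperature and for spin $\frac12$, the oscillator picture was established by Manai and Warzel \cite{MW}. We do not address lattice models, nor the loop lengths studied in \cite{BFU}.

The proof writes $\e{-\beta H_n}$ exactly as an integral of operators in which the imaginary-time average of the spin density is pinned near a point. Each of these behaves like a Gibbs factor with one non-degenerate minimiser, and it is expanded by analytic continuation from independent spins. Several tools are borrowed. Lemma \ref{lem apriori} is in the spirit of the approximating Hamiltonian method \cite{Bog}. Lemma \ref{lem gauge} uses the complex rotations of McBryan--Spencer \cite{MS} and Koma--Tasaki \cite{KT}. The use of Markov's inequality in Section \ref{sec regular} follows the polynomial method of \cite{CGTV}, and the leading term rests on the quantum central limit theorem \cite{GVV}.

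\subsection*{Organization of the paper}
Section \ref{sec results} contains the results and examples. Section \ref{sec bounds} gives the decomposition of $\e{-\beta H_n}$ and the basic bounds, and Section \ref{sec regular} expands the pieces. The theorems are proved in Sections \ref{sec laplace}--\ref{sec example}. A lemma on expansions and a Gaussian calculation are placed in two appendices.

\section{Setting and results}\label{sec results}

Let $d=2S+1\geq2$ and fix $k\geq2$. The Hamiltonian acts on $(\bbC^d)^{\otimes n}$ and is
\begin{equation}\label{ham}
H_n=\sum_{j=1}^k n^{1-j}\sum_{1\leq i_1<\dots<i_j\leq n}V^{(j)}_{i_1,\dots,i_j}.
\end{equation}
Here $V^{(j)}$ is any Hermitian operator on $(\bbC^d)^{\otimes j}$ that commutes with permutations of the factors. The Gibbs state is $\langle\cdot\rangle_{n,\beta}=\Tr[\,\cdot\e{-\beta H_n}]/\Tr\e{-\beta H_n}$. We write $X(A)=\frac1n\sum_iA_i$.

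Let $E$ be the real space of traceless Hermitian $d\times d$ matrices, of dimension $D=d^2-1$. The scalar product $A\cdot B=\Tr AB$ is extended bilinearly to $E_\bbC=E+\ii E$, and $|A|$ is the Hilbert--Schmidt norm. Fix an orthonormal basis $(\tau_a)$ of $E$ and put $X_a=X(\tau_a)$. We identify a density matrix $\rho$ with $x=\rho-\frac1d\mathbf 1\in E$, and use the two letters interchangeably. These points form a compact convex subset $\caD$ of the unit ball.

For a complex polynomial $u$ on $E$, let
\[
K_n(u)=n\,u(X_1,\dots,X_D),
\]
where each monomial is averaged over all orderings of its factors. All such polynomials will have degree at most $k$, and $\caP$ denotes the space of the real ones. There are $u_0,\dots,u_{k-1}\in\caP$ such that
\begin{equation}\label{weyl}
\beta H_n=K_n\bigl(u_0+n^{-1}u_1+\dots+n^{1-k}u_{k-1}\bigr).
\end{equation}
With $T_{1,2}$ the transposition operator, the first two are
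\[
u_0=\beta\sum_{j=1}^k\frac{\Tr[V^{(j)}\rho^{\otimes j}]}{j!},\qquad
u_1=-\beta\sum_{j=2}^k\frac{\Tr[V^{(j)}T_{1,2}(\mathbf 1\otimes\rho^{\otimes(j-1)})]}{2\,(j-2)!}.
\]
Indeed, by polarisation it suffices to take $V^{(j)}=B^{\otimes j}$ with $B$ Hermitian. Newton's identities then express the sum in \eqref{ham} through the commuting operators $X(B),X(B^2),\dots$. Only the form \eqref{weyl} will be used.

For $u\in\caP$ we define
\[
F_u(x)=u(x)+\Tr\rho\log\rho,\qquad f(u)=\min_\caD F_u,
\]
and we let $M(u)$ be the set of minimisers. The entropy has infinite slope at the boundary of $\caD$, so minimisers are interior points, and they satisfy
\begin{equation}\label{EL}
\rho=\e{-\nabla u(x)}/\Tr\e{-\nabla u(x)}.
\end{equation}

At an interior point $x$, let $G=\Hess F_u(x)$, and let $J$ be the Hermitian operator $B\mapsto[\rho,B]$ on $E_\bbC$. For an operator $L$ with spectrum in the strip $|\Im z|<2\pi$, define
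\[
\chi(L)=\det\Bigl(\frac{\sinh(L/2)}{L/2}\Bigr)^{-1/2},\qquad g(L)=\tfrac12\coth(L/2)-L^{-1}
\]
by holomorphic functional calculus. The singularities at $0$ are removable, and the branch is fixed by $\chi(0)=1$. We set
\begin{equation}\label{def w}
w_u(x)=d^{-1/2}(\det\rho)^{-d/2}\,\chi(JG),\qquad \Gamma_u(x)=g(JG)J.
\end{equation}
On $M(u)$ we have $G\geq0$, so the spectrum of $JG$ is real. Hence \eqref{def w} makes sense near $M(u)$, and $w_u>0$ there. On $M(u)$ the non-zero eigenvalues of $JG$ come in pairs $\pm\omega$, and $\chi(JG)=\prod_{\omega>0}\frac{\omega/2}{\sinh(\omega/2)}$.

\subsection{The generating function}

Write $F=F_{u_0}$, $f=f(u_0)$ and $M=M(u_0)$. On a small open neighbourhood $\caN$ of $M$, consider the probability measures
\begin{equation}\label{def nu}
\dd\nu_n(x)\propto w_{u_0}(x)\e{-u_1(x)}\e{-nF(x)}\,\dd x.
\end{equation}

\begin{theorem}[Arbitrary interactions]\label{thm main}
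Let $H_n$ be any Hamiltonian of the form \eqref{ham}, and let $0<\beta<\infty$.

(a) The measures $\nu_n$ converge weakly to a probability measure $\mu$ on $M$. For every complex $d\times d$ matrix $A$,
\[
\Phi_n(A)=\int\e{\Tr A\rho}\,\dd\nu_n+O\Bigl(\frac1n\Bigr)
=\int_M\e{\Tr A\rho}\,\dd\mu+O\Bigl(\frac1{\log n}\Bigr).
\]
The reduced density matrix of any $l$ sites converges to $\int\rho^{\otimes l}\dd\mu$.

(b) There are a rational $\alpha\in[0,\frac D2)$, an integer $q\geq1$, and coefficients $c_{ij}(A)$, with the $c_{0j}(0)$ not all zero, such that for all $A$ and $N$,
\[
\e{nf}\Tr\bigl[\e{X(A)}\e{-\beta H_n}\bigr]
=\sum_{i=0}^N\sum_{j=0}^{D-1}c_{ij}(A)\,n^{\alpha-i/q}(\log n)^j+o(n^{\alpha-N/q}).
\]
\end{theorem}

The proof is in Section \ref{sec main}. Convergence may fail at $\beta=\infty$. Take $S=\frac12$, $m=X(2S^{(3)})$ and $H_n=n\,m^2(m-\frac13)^2$, which has the form \eqref{weyl}. Its ground states have $m=0$ if $n\equiv2$ modulo 6, and $m=\frac13$ if $n\equiv3$ modulo 6.

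\subsection{A uniform Laplace formula}

Theorem \ref{thm main} follows from a statement in which the interaction may vary and the argument of the generating function may be of order $\sqrt n$.

\begin{theorem}[Laplace formula to all orders]\label{thm laplace}
Let $u_0\in\caP$. There are neighbourhoods $\caU$ of $u_0$ and $\caN$ of $M(u_0)$, and smooth functions $w_j(x,u,A)$ on $\overline\caN\times\overline\caU\times E_\bbC$, such that for every $N$,
\begin{multline*}
\Tr\bigl[\e{\sqrt n\,X(A)}\e{-K_n(u)}\bigr]
=\Bigl(\frac n{2\pi}\Bigr)^{D/2}\int_\caN\e{\sqrt n\,A\cdot x-nF_u(x)}\sum_{j<N}\frac{w_j(x,u,A)}{n^{j/2}}\,\dd x\\
+O\Bigl(n^{(D-N)/2}\int_\caN\e{\sqrt n\,\Re A\cdot x-nF_u(x)}\,\dd x\Bigr),
\end{multline*}
uniformly for $u\in\caU$ and for $A$ in bounded sets. Moreover,
\[
w_0(x,u,A)=w_u(x)\e{\frac12A\cdot\Gamma_u(x)A},\qquad w_j(x,u,-A)=(-1)^jw_j(x,u,A).
\]
\end{theorem}

This is proved in Section \ref{sec laplace}. For imaginary $A$, the leading term gives the characteristic function of each component of the spin density down to the scale $n^{-1/2}$. It is that of a classical variable $x$, with density proportional to $w_u\e{-nF_u}$, to which a Gaussian of covariance $\Gamma_u(x)/n$ is added.

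\begin{corollary}\label{cor MB}
Suppose that $M$ is a finite disjoint union of closed manifolds, of maximal dimension $r$, and that the restriction $G^\perp$ of $G$ to each normal space is positive definite. Then $\mu$ is carried by the components of dimension $r$, where
\[
\dd\mu\propto w_{u_0}\e{-u_1}(\det G^\perp)^{-1/2}\,\dd\mathrm{vol}.
\]
The error $O(1/\log n)$ improves to $O(n^{-1/2})$, and to $O(1/n)$ if no component has dimension $r-1$.
\end{corollary}

\subsection{Examples}

If $M$ is a single orbit of the symmetry group of $H_n$, then $\mu$ is its invariant measure. This gives the formulas of \cite[Theorems 2.1--2.3]{BFU}, except in the following case. Consider the interchange model with $S\geq1$, and let $\beta_{\rm c}=\frac{4S}{2S-1}\log(2S)$. For $\beta>\beta_{\rm c}$, the set of minimisers is
\[
\caO=\bigl\{\rho_\psi=\tfrac{1-z}d\mathbf 1+z|\psi\rangle\langle\psi|\;:\;\psi\in\bbC\mathbb P^{2S}\bigr\},
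\]
where $z=z^\star(\beta)>0$ is the order parameter of \cite{BFU}. At $\beta=\beta_{\rm c}$ the point $\frac1d\mathbf 1$ is a minimiser too \cite{EW,BRR}, so the uniqueness used in \cite{BFU} fails. The formula stated there still holds: the transversal Hessians are non-degenerate (see Section \ref{sec example}), and Corollary \ref{cor MB} gives all the weight to $\caO$.

To see behaviour that symmetry does not determine, add an antiferromagnetic \textsc{xy}-interaction of strength $\gamma>0$:
\begin{equation}\label{ham ex}
H_n=-\frac1n\sum_{i<j}\Bigl(T_{i,j}-\gamma\bigl(S^{(1)}_iS^{(1)}_j+S^{(2)}_iS^{(2)}_j\bigr)\Bigr).
\end{equation}
Write $s_a=\langle\psi|S^{(a)}|\psi\rangle$, and let $\dd\psi$ be the invariant measure on $\bbC\mathbb P^{2S}$.

\begin{theorem}[Interchange model with \textsc{xy}-interaction]\label{thm ex}
For the model \eqref{ham ex} with $S\geq1$ and $\beta>\beta_{\rm c}$, we have $M=\{\rho_\psi:s_1=s_2=0\}$.

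(a) If $S\in\{\frac32,\frac52,\dots\}$, then $M$ is a manifold of dimension $4S-2$, and
\[
\dd\mu\propto\frac{\frac12\beta\gamma zs_3}{\sinh(\frac12\beta\gamma zs_3)}\,
\e{-\frac12\beta\gamma z\langle\psi|(S^{(3)})^2|\psi\rangle}\,\delta(s_1)\delta(s_2)\,\dd\psi.
\]

(b) If $S=1$, then $M$ is two-dimensional, but $\mu$ is the uniform measure on the circle $\caC$ given by $\psi=2^{-1/2}(\e{\ii\varphi},0,\e{-\ii\varphi})$ in the eigenbasis of $S^{(3)}$. Moreover,
\[
\Tr\e{-\beta H_n}\asymp n\log n\,\e{-nf},\qquad \Phi_n(S^{(3)})-1\asymp\frac1{\log n}.
\]
\end{theorem}

Thus the error $O(1/\log n)$ in Theorem \ref{thm main} is optimal, even for pair interactions.

\section{Decomposition of the Gibbs factor}\label{sec bounds}

We write $\|\cdot\|_1$ for the trace norm and $\Re B=\frac12(B+B^*)$. Three elementary facts will be used. First, $\Re K_n(v)=K_n(\Re v)$, and for any invertible matrix $h$,
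\begin{equation}\label{covariance}
h^{\otimes n}K_n(v)(h^{-1})^{\otimes n}=K_n(v^h),\qquad v^h(x):=v(h^{-1}xh).
\end{equation}
It suffices to check this for $v=(A\cdot x)^j$, where $K_n(v)=nX(A)^j$. Second, let $v\in\caP$, and let $\ell$ be the affine function tangent to $v$ at a minimiser $\rho$. Then \eqref{EL} gives
\begin{equation}\label{tangent}
\e{-K_n(\ell)}=\e{-nf(v)}\rho^{\otimes n}.
\end{equation}
Third, if $R(0)=\mathbf 1$ and $R'(t)=-R(t)B(t)$, with $B$ piecewise continuous, then
\begin{equation}\label{holder}
\|R(1)\|_1\leq\sup_{0\leq t\leq1}\Tr\e{-\Re B(t)}.
\end{equation}
This follows from Trotter's formula and H\"older's inequality, since the anti-Hermitian parts contribute unitary factors.

\begin{lemma}\label{lem apriori}
Uniformly for $v$ in a bounded subset of $\caP$,
\[
\Tr\e{-K_n(v)}\leq Cn^{D/2}\e{-nf(v)}.
\]
\end{lemma}

\begin{proof}
For $s>0$ and $y\in E$, let $v_{s,y}=v+\frac s2|x-y|^2$, and put
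\[
\phi(s)=\max_y\log\Tr\e{-K_n(v_{s,y})}.
\]
The maximum is attained, and $\phi$ is convex. Let $y$ be a maximiser. Denote by $\langle\cdot\rangle$ and $(\cdot,\cdot)$ the Gibbs state and the Duhamel two-point function of $K=K_n(v_{s,y})$. The first and second order conditions in $y$ read
\[
y_a=\langle X_a\rangle,\qquad (X_a-y_a,X_a-y_a)\leq\frac1{ns}.
\]
In particular $y\in\caD$. For Hermitian $B$ we have $\langle B^2\rangle\leq(B,B)+\frac1{12}\langle[B,[K,B]]\rangle$, see \cite{Har}; in an eigenbasis of $K$ this reduces to $t\coth t\leq1+t^2/3$. Since $[X(A),X(B)]=\frac1nX([A,B])$, the norm of $[X_a,[K,X_a]]$ is $O(1/n)$ for bounded $s$. Hence, for a fixed $s_1\geq1$ and almost every $s\leq s_1$,
\[
\phi'(s)=-\tfrac n2\langle|X-y|^2\rangle\geq-\frac D{2s}-C.
\]
Taking $y=0$ shows that $\phi(\frac1n)\geq\log\Tr\e{-K_n(v)}-\frac D2$. Integrating from $\frac1n$ to $s_1$, we get $\Tr\e{-K_n(v)}\leq Cn^{D/2}\e{\phi(s_1)}$.

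Now let $x_0\in\caD$ and $Y=\sqrt n(X-x_0)$. The difference $r$ between $v$ and its tangent at $x_0$ is a sum of monomials of degree at least 2 in $x-x_0$. Thus $K_n(r)=\sum_{a,b}Y_aB_{ab}Y_b$ with uniformly bounded operators $B_{ab}$. We choose $s_1$ so large that $K_n(r)+\frac{s_1}2|Y|^2\geq0$ for all $v$, $x_0$ and $n$. Then $K_n(v_{s_1,y})\geq K_n(\ell)$, where $\ell$ is tangent to $v_{s_1,y}$ at a point of $M(v_{s_1,y})$. By \eqref{tangent}, $\phi(s_1)\leq-n\min_yf(v_{s_1,y})\leq-nf(v)$.
\end{proof}

Let $\xi$ be a standard Gaussian vector in $E$. For a complex polynomial $v$, $s\in\bbC$, and $Y=\sqrt n(X-y)$ with $y\in E$, define
\begin{equation}\label{def Q}
Q_n(v,s)=\bbE\exp\Bigl\{-K_n(v)+\frac s2|Y|^2+\ii\sqrt s\,\xi\cdot Y\Bigr\}.
\end{equation}
With $K=K_n(v)$ and $t_1\leq\dots\leq t_m$, we use the time-ordered product
\[
\caT[B_1(t_1)\cdots B_m(t_m)]=\e{-t_1K}B_1\e{-(t_2-t_1)K}B_2\cdots B_m\e{-(1-t_m)K},
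\]
extended linearly and by letting factors at different times commute inside $\caT$. Expand \eqref{def Q} in its Dyson series and integrate over $\xi$. This gives the time-ordered exponential of $\frac s2\int|Y(t)|^2\dd t-\frac s2|\int Y(t)\dd t|^2$, that is,
\begin{equation}\label{Q series}
Q_n(v,s)=\sum_{m\geq0}\frac{(s/4)^m}{m!}\,
\caT\Bigl[\Bigl(\sum_a\int_0^1\!\!\int_0^1\bigl(Y_a(t)-Y_a(t')\bigr)^2\dd t\,\dd t'\Bigr)^m\Bigr].
\end{equation}
For fixed $n$ all series converge absolutely. In particular $Q_n$ is entire in $(v,s)$, and it does not depend on $y$.

\begin{lemma}\label{lem decomp}
Let $u\in\caP$, $\kappa>0$, and $u_y=u+\frac\kappa2|x-y|^2$. Then
\[
\e{-K_n(u)}=\Bigl(\frac{n\kappa}{2\pi}\Bigr)^{D/2}\int_EQ_n(u_y,\kappa)\,\dd y.
\]
For $|y|\geq1$ we have $\|Q_n(u_y,\kappa)\|_1\leq\e{-\frac12n\kappa(|y|-1)^2}\Tr\e{-K_n(u)}$.
\end{lemma}

\begin{proof}
Using the same $y$ in \eqref{def Q}, we find
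\[
Q_n(u_y,\kappa)=\bbE\exp\{-K_n(u)+\ii\sqrt{n\kappa}\,\xi\cdot(X-y)\}.
\]
As a function of $y$ this is the Fourier transform of a Schwartz function, and the first claim is Fourier inversion at $\xi=0$. For the second, let $\hat y=y/|y|$ and shift $\xi$ by $-\ii\sqrt{n\kappa}(|y|-1)\hat y$. The modulus of the Gaussian density gains a factor $\e{\frac12n\kappa(|y|-1)^2}$. The exponent gains the Hermitian term $n\kappa(|y|-1)\hat y\cdot(X-y)\leq-n\kappa(|y|-1)^2$. Now apply \eqref{holder}.
\end{proof}

The next lemma is the main estimate. It is essential that $s_0$ does not depend on any non-degeneracy of $v$.

\begin{lemma}\label{lem gauge}
For every bounded set of complex polynomials $v$ there is $s_0>0$ with the following property. Uniformly in such $v$, in $|s|\leq s_0$, and in $A$ in any bounded subset of $E_\bbC$,
\[
\bigl\|\e{\sqrt n\,X(A)}Q_n(v,s)\bigr\|_1\leq C\Lambda,
\]
where
\[
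\Lambda=n^{D/2}\max_{x\in\caD}\exp\bigl\{\sqrt n\,\Re A\cdot x-nF_{\Re v}(x)+n|\nabla\Im v(x)|^2\bigr\}.
\]
\end{lemma}

\begin{proof}
We may assume that $n$ is large. Take $Y=\sqrt nX$. Fix indices $a_1,\dots,a_m$ and distinct times $t_1,t_1',\dots,t_m,t_m'$. For $z\in\bbC^m$ put
\[
\Psi(z)=\e{\sqrt n\,X(A)}\,\caT\Bigl[\prod_{j=1}^m\e{z_jY_{a_j}}(t_j)\e{-z_jY_{a_j}}(t_j')\Bigr],
\qquad r=\frac1{\sqrt n}\sum_j|z_j|.
\]
We claim that
\begin{equation}\label{Psi bound}
\|\Psi(z)\|_1\leq C\Lambda\e{C_1nr^2}.
\end{equation}
Here and below $C_1$ depends only on $d$, $k$ and the bounded set of polynomials, while $C$ may also depend on the bound for $A$.

Fix a small $r_0=r_0(d)>0$. If $r\geq r_0$, the claim follows from the crude bounds
\[
\|\Psi(z)\|_1\leq\e{\sqrt n|A|+C_1n+2nr},\qquad\Lambda\geq\e{-\sqrt n|A|-C_1n},
\]
and from $2\sqrt n|A|\leq n+|A|^2$. So let $r<r_0$.

The inserted operators are the $n$th tensor powers of the matrices $\e{\pm z_j\tau_{a_j}/\sqrt n}$. Let $h(t)$ be the product, in order of time, of the matrices inserted up to time $t$. Then $\|h(t)-\mathbf 1\|\leq\e{2r}-1$. At $t=1$ the first order terms cancel, so $\|h(1)-\mathbf 1\|\leq\e{2r}-1-2r$ and $\|h(1)^{\otimes n}\|\leq\e{C_1nr^2}$. Moving all insertions to the right with \eqref{covariance}, we obtain
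\[
\Psi(z)=\e{\sqrt n\,X(A)}R_0(1)\,h(1)^{\otimes n},
\]
where $R_0(0)=\mathbf 1$ and $R_0'=-R_0K_n(v^{h(t)})$. Next, the function
\[
R(t)=\e{\sqrt n\,X(A)}R_0(t)\e{-(1-t)\sqrt n\,X(A)}
\]
satisfies $R(0)=\mathbf 1$ and $R'=-RK_n(v_t)$, with
\[
v_t=v^{\tilde h(t)}-n^{-1/2}A\cdot x,\qquad\tilde h(t)=\e{(1-t)A/\sqrt n}h(t).
\]
The polynomials $v_t$ lie in a bounded set. By \eqref{holder} and Lemma \ref{lem apriori},
\begin{equation}\label{Psi 2}
\|\Psi(z)\|_1\leq Cn^{D/2}\e{C_1nr^2}\sup_t\e{-nf(\Re v_t)}.
\end{equation}

Write $\tilde h(t)=U\e P$ with $U$ unitary and $P\in E$. Both $\|U-\mathbf 1\|$ and $|P|$ are $O(\tilde r)$, where $\tilde r=r+|A|/\sqrt n$. Given $x\in\caD$, let $x'=U^{-1}xU\in\caD$. The commutator $[x',P]$ belongs to $\ii E$, so $\Re v$ does not contribute to the first order term below:
\begin{align*}
\Re v^{\tilde h(t)}(x)&=\Re v\bigl(x'+[x',P]+O(|P|^2)\bigr)\\
&\geq\Re v(x')-2|P|\,|\nabla\Im v(x')|-C_1|P|^2.
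\end{align*}
The points $x$ and $x'$ have the same entropy, and $|x-x'|=O(\tilde r)$. Therefore
\[
F_{\Re v_t}(x)\geq F_{\Re v}(x')-|\nabla\Im v(x')|^2-n^{-1/2}\Re A\cdot x'-C_1\tilde r^2.
\]
Since $n\tilde r^2\leq2nr^2+2|A|^2$, inserting this in \eqref{Psi 2} proves \eqref{Psi bound}.

Cauchy's estimate on the circles $|z_j|=m^{-1/2}$, where $nr^2=m$, now gives
\[
\Bigl\|\e{\sqrt n\,X(A)}\caT\Bigl[\prod_j\bigl(Y_{a_j}(t_j)-Y_{a_j}(t_j')\bigr)^2\Bigr]\Bigr\|_1
=\|\partial_{z_1}^2\cdots\partial_{z_m}^2\Psi(0)\|_1\leq C\Lambda\,(2m\e{C_1})^m.
\]
As $m^m\leq\e m m!$, the $m$th term of \eqref{Q series} contributes at most $C\Lambda(\frac12|s|D\e{C_1+1})^m$. We take $s_0=\e{-C_1-1}/D$.
\end{proof}

\section{Expansion around a non-degenerate minimiser}\label{sec regular}

We call $v\in\caP$ \emph{regular} if $F_v$ has a unique minimiser $x_v$ and its Hessian there is positive definite. By compactness of $\caD$ and the implicit function theorem, the regular polynomials form an open set, on which $x_v$ and $f(v)$ are smooth. On compact subsets of it, $F_v(x)-f(v)\geq c|x-x_v|^2$ for all $x\in\caD$, with a uniform $c>0$. From now on $\eps=\eps_n=n^{-1/2}$.

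\begin{proposition}\label{prop regular}
Let $\caB\subset\caP$ be open and bounded, and let $\kappa>0$ be small enough, depending only on $\caB$. For regular $v\in\caB$ and $A\in E_\bbC$, put
\[
q_n(v,A)=\e{nf(v)-\sqrt n\,A\cdot x_v}\Tr\bigl[\e{\sqrt n\,X(A)}Q_n(v,\kappa)\bigr].
\]
There are smooth functions $a_j$, with $a_j(v,-A)=(-1)^ja_j(v,A)$, such that
\[
q_n=\sum_{j<N}a_j\eps^j+O(\eps^N)
\]
for every $N$, uniformly on compact sets. With $\rho$, $J$ and $G=\Hess F_v$ evaluated at $x_v$,
\begin{equation}\label{a0}
a_0=\frac{\chi(J(G-\kappa))}{\sqrt{d\,(\det\rho)^d\det G}}\,
\exp\Bigl\{\tfrac12A\cdot\bigl(G^{-1}+g(J(G-\kappa))J\bigr)A\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
Let $(v,A)$ range over a closed ball on which $v\in\caB$ is regular. Let $\ell$ be tangent to $v$ at $x_v$, and put $r=v-\ell$, $v_\la=\ell+\la r$, and $Y=\sqrt n(X-x_v)$. We consider the entire function
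\[
q_n(\la)=\e{nf(v)}\Tr\bigl[\e{\la A\cdot Y}Q_n(v_\la,\la\kappa)\bigr],
\]
whose value at $\la=1$ is $q_n(v,A)$.

\smallskip\emph{Step 1: a bound for complex $\la$.}
For $|\la|\leq2$, the polynomials $v_\la$ lie in a bounded set determined by $\caB$. We require $2\kappa\leq s_0$ for this set. For $\la\in[0,1]$ we have $F_{v_\la}=(1-\la)F_\ell+\la F_v$. The function $F_\ell-f(v)$ is the relative entropy with respect to $\rho$, which is at least $\frac12|x-x_v|^2$ by Pinsker's inequality. Also $|r|+|\nabla r|^2\leq C|x-x_v|^2$ on $\caD$. Hence there are $c>0$ and $\delta\in(0,1)$ such that
\[
F_{\Re v_\la}(x)-f(v)-|\nabla\Im v_\la(x)|^2\geq c|x-x_v|^2
\]
for all $\la$ in the complex $\delta$-neighbourhood $\Omega_\delta$ of $[0,1]$. Lemma \ref{lem gauge} yields
\begin{equation}\label{q bound}
|q_n(\la)|\leq C\eps^{-D},\qquad\la\in\Omega_\delta.
\end{equation}

\emph{Step 2: the Taylor coefficients are polynomials in $\eps$.}
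Write $K_n(r)=W=\sum_{j=2}^k\eps^{j-2}r_j(Y)$, where $r_j$ is symmetrised, homogeneous of degree $j$, and independent of $n$. We expand around $K_n(\ell)$ and use \eqref{tangent}. As in \eqref{Q series},
\begin{equation}\label{dyson}
q_n(\la)=\Tr\Bigl[\e{\la A\cdot Y}\caT\exp\Bigl\{-\la\int W(t)\dd t+\frac{\la\kappa}4\iint|Y(t)-Y(t')|^2\dd t\,\dd t'\Bigr\}\Bigr],
\end{equation}
where now $\e{-K}=\rho^{\otimes n}$ in the definition of $\caT$. Conjugating $Y_a$ by a power of $\rho^{\otimes n}$ gives an operator $\eps\sum_iB_i$ with $\Tr\rho B=0$. For any $l$ operators of this form,
\[
\Tr\Bigl[\rho^{\otimes n}\prod_{p=1}^l\Bigl(\eps\sum_iB^{(p)}_i\Bigr)\Bigr]
=\sum_\pi\eps^l\,n(n-1)\cdots(n-|\pi|+1)\prod_{I\in\pi}\Tr\Bigl[\rho\prod_{p\in I}B^{(p)}\Bigr],
\]
where $\pi$ runs over the partitions of $\{1,\dots,l\}$ without singletons. Since $|\pi|\leq l/2$, this is a polynomial in $\eps$ of degree at most $l$, with the parity of $l$. Its constant term is the sum over pairings. Consequently
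\[
q_n(\la)=\sum_{m\geq0}p_m(\eps_n)\la^m,
\]
where $p_m$ is a polynomial of degree at most $2km$, invariant under $(\eps,A)\mapsto(-\eps,-A)$.

\smallskip\emph{Step 3: expansion for small $\la$.}
The polynomial $P(t)=t^Dp_m(t)$ has degree at most $L=2km+D$. By \eqref{q bound} and Cauchy's estimate, $|P(\eps_n)|\leq b:=C\delta^{-m}$ for all $n$. Let $t_0=(2L)^{-2}$, which is one of the $\eps_n$, and let $\|\cdot\|$ be the supremum norm on $[0,t_0]$. Markov's inequality states that
\[
\|P'\|\leq2L^2t_0^{-1}\|P\|=8L^4\|P\|.
\]
Every point of $[0,t_0]$ is within $t_0^2$ of some $\eps_n\leq t_0$. Therefore $\|P\|\leq b+\frac12\|P\|$, and it follows that $\|P^{(j)}\|\leq2b(8L^4)^j$ for all $j$. Thus, for all $n$ and $N$,
\[
\Bigl|P(\eps_n)-\sum_{j<N}\frac{P^{(j)}(0)}{j!}\eps_n^j\Bigr|\leq C_N\,b\,(8L^4\eps_n)^N.
\]
For $\eps_n\leq t_0$ this is Taylor's theorem. For $\eps_n>t_0$ it holds term by term, since $8L^4\eps_n\geq1$. Multiply by $\eps_n^{-D}\la^m$ and sum over $m$. We find that $q_n(\la)$ has an expansion to all orders in non-negative powers of $\eps$, uniformly in $|\la|\leq\delta/2$ and in $(v,A)$.

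\smallskip\emph{Step 4: continuation and smoothness.}
By the two-constants theorem there is $\theta\in(0,1)$ such that every bounded holomorphic function $\phi$ on $\Omega_\delta$ satisfies
\[
\sup_{\Omega_{\delta/2}}|\phi|\leq\Bigl(\sup_{|\la|<\delta/2}|\phi|\Bigr)^\theta\Bigl(\sup_{\Omega_\delta}|\phi|\Bigr)^{1-\theta}.
\]
Apply Lemma \ref{lem transfer} to these three norms, with suprema also taken over $(v,A)$, and use \eqref{q bound}. The expansion then holds uniformly on $\Omega_{\delta/2}$, with coefficients $a_j(\la)$ holomorphic in $\la$. The parity in $A$ persists by analytic continuation. We put $a_j=a_j(1)$.

The trace in the definition of $q_n(v,A)$ is entire in $(v,A)$. By Lemma \ref{lem gauge}, on the complex ball of radius $1/n$ about $(v,A)$ it is bounded by $Cn^{D/2}\e{-nf(v)+\sqrt n\Re A\cdot x_v}$. By Cauchy's estimate and the smoothness of $f(v)$ and $x_v$, each derivative of $q_n(v,A)$ is bounded by a power of $n$. A second application of Lemma \ref{lem transfer}, with the interpolation inequality $\|\phi\|_{C^l}\leq C\|\phi\|_{C^0}^{1/2}\|\phi\|_{C^{2l}}^{1/2}$, shows that $a_j\in C^l$ for all $l$.

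\smallskip\emph{Step 5: the leading term.}
Let $G_\la=\Hess F_{v_\la}(x_v)$ and $L_\la=J(G_\la-\la\kappa)$. In Appendix \ref{app gauss} we sum the pairings and find, for small $\la$,
\begin{equation}\label{a0 lambda}
a_0(\la)=\frac{\chi(L_\la)}{\sqrt{d\,(\det\rho)^d\det G_\la}}\,
\exp\Bigl\{\tfrac12\la^2A\cdot\bigl(G_\la^{-1}+g(L_\la)J\bigr)A\Bigr\}.
\end{equation}
For $\la\in[0,1]$ the matrices $G_\la$ are positive definite, so $JG_\la$ has real spectrum. By \eqref{EL} they are bounded in terms of $\caB$ alone. Hence the spectrum of $L_\la$ lies in $|\Im z|<\pi$ if $\kappa$ is small in terms of $\caB$. Both sides of \eqref{a0 lambda} are then analytic near $[0,1]$, and \eqref{a0} follows.
\end{proof}

\section{Laplace Formula -- Proof of Theorem \ref{thm laplace}}\label{sec laplace}

Let $\caB$ be an open ball that contains $u+\frac s2|x-y|^2$ for all $u$ near $u_0$, $s\in[0,1]$ and $|y|\leq2$. Fix $\kappa\leq1$ so small that Lemma \ref{lem gauge} and Proposition \ref{prop regular} apply. As before, $u_y=u+\frac\kappa2|x-y|^2$ and $M=M(u_0)$.

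If $y\in M$, then $(u_0)_y$ is regular: its only minimiser is $y$, and the Hessian there is at least $\kappa$. In general, $x$ is a critical point of $F_{u_y}$ if and only if
\[
y=y(u,x):=x+\kappa^{-1}\nabla F_u(x).
\]
Suppose that $(u,x)$ is close to $(u_0,x_0)$ with $x_0\in M$. Then $u_{y(u,x)}$ is close to $(u_0)_{x_0}$. So it is regular, and its minimiser is its only critical point near $x_0$, namely $x$. By compactness this holds for all $u$ near $u_0$ and all $x$ in a neighbourhood of $M$. Let $\caN\supset M$ be open, with closure in that neighbourhood.

Let $M_\eta$ be the closed $\eta$-neighbourhood of $M$. We choose $\eta\in(0,1)$, and then a small neighbourhood $\caU$ of $u_0$ and $c>0$, such that for $u\in\overline\caU$:
\begin{enumerate}
\item[(i)] if $y\in M_\eta$, then $u_y$ is regular and its minimiser lies in a fixed compact subset of $\caN$;
\item[(ii)] if $y\notin M_\eta$ and $|y|\leq2$, then $f(u_y)\geq f(u)+c$.
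\end{enumerate}
Property (ii) can be arranged because $f((u_0)_y)>f(u_0)$ for $y\notin M$.

We compare the pieces in Lemma \ref{lem decomp} with the classical integrals
\[
I_y(b,A)=\Bigl(\frac n{2\pi}\Bigr)^{D/2}\int_\caN\e{\sqrt n\,A\cdot x'-nF_{u_y}(x')}\,b(x')\,\dd x',
\]
where $b$ is smooth. Let $y\in M_\eta$, and let $x$ be the minimiser of $F_{u_y}$. Substituting $x'=x+\eps\zeta$, the ordinary Laplace method gives, uniformly,
\begin{equation}\label{classical}
I_y(b,A)=\e{\sqrt n\,A\cdot x-nf(u_y)}\Bigl(\sum_{l<N}\eps^l(\caL_lb)(x)+O(\eps^N)\Bigr).
\end{equation}
The $\caL_l$ are differential operators whose coefficients are smooth in $(x,u,A)$. They have parity $(-1)^l$ in $A$, as one sees by changing the signs of $\eps$, $\zeta$ and $A$. With $G=\Hess F_u(x)$, the operator $\caL_0$ is multiplication by the non-vanishing function
\[
\det(G+\kappa)^{-1/2}\e{\frac12A\cdot(G+\kappa)^{-1}A}.
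\]
We can therefore define smooth functions $w_j$ recursively by
\[
\sum_{l=0}^j(\caL_lw_{j-l})(x,u,A)=a_j(u_{y(u,x)},A).
\]
They have the required parity. The Hessian of $F_{u_y}$ is $G+\kappa$, so \eqref{a0} gives $w_0=w_u\e{\frac12A\cdot\Gamma_uA}$.

Let $b_n=\sum_{j<N}\eps^jw_j$. By Proposition \ref{prop regular} and \eqref{classical}, for $y\in M_\eta$,
\begin{equation}\label{compare}
\begin{split}
\bigl|\Tr[\e{\sqrt n\,X(A)}Q_n(u_y,\kappa)]-I_y(b_n,A)\bigr|
&\leq C\eps^N\e{\sqrt n\,\Re A\cdot x-nf(u_y)}\\
&\leq C'\eps^NI_y(1,\Re A).
\end{split}
\end{equation}
For $y\notin M_\eta$, each of the two terms on the left is at most
\[
Cn^{D/2}\e{C\sqrt n-nf(u)}\times
\begin{cases}\e{-cn}&\text{if }|y|\leq2,\\ \e{-\frac12n\kappa(|y|-1)^2}&\text{if }|y|>2.\end{cases}
\]
This follows from (ii), Lemma \ref{lem gauge} with $A=0$, and Lemmas \ref{lem apriori} and \ref{lem decomp}. The integral in the error term of the theorem is at least $c'n^{-D/2}\e{-C\sqrt n-nf(u)}$. So the values $y\notin M_\eta$ contribute an exponentially small fraction of it.

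Finally, integrate over $y$ against $(n\kappa/2\pi)^{D/2}\dd y$. By Lemma \ref{lem decomp}, the trace in \eqref{compare} becomes $\Tr[\e{\sqrt n\,X(A)}\e{-K_n(u)}]$. In the integrals $I_y$, the factor $\e{-\frac12n\kappa|x'-y|^2}$ integrates to 1. This proves the theorem. \qed

\section{Arbitrary Interactions -- Proof of Theorem \ref{thm main}}\label{sec main}

Adding a multiple of the identity to $A$ only multiplies the formulas by a constant, so we assume that $A\in E_\bbC$. Apply Theorem \ref{thm laplace} to the matrix $\eps A$ and the polynomial $u=u_0+u_1/n+\cdots$ of \eqref{weyl}. We Taylor expand $w_j(x,u,\eps A)$ and $\e{-n(u-u_0)}$. By parity, only even powers of $\eps$ occur. Hence there are smooth functions $b_j$, depending on $A$, such that for every $N$,
\begin{equation}\label{bounded A}
\Tr\bigl[\e{X(A)}\e{-\beta H_n}\bigr]
=\Bigl(\frac n{2\pi}\Bigr)^{D/2}\int_\caN\e{-nF}\Bigl(\sum_{j<N}\frac{b_j}{n^j}+O(n^{-N})\Bigr)\dd x,
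\end{equation}
with $b_0=\e{A\cdot x}w_{u_0}\e{-u_1}$. Dividing by the case $A=0$ gives the first equality in (a).

The function $F$ is real analytic and non-constant in the interior of $\caD$. We use the following consequence of the resolution of singularities; it is the expansion of Laplace integrals in \cite[Chapter 7]{AGV}, combined with a partition of unity. There is an integer $q\geq1$ such that every smooth $b$ with compact support in $\caN$ admits an asymptotic expansion
\begin{equation}\label{AGV}
\int b\e{-n(F-f)}\,\dd x\sim\sum_{i\geq1}\sum_{j=0}^{D-1}\gamma_{ij}(b)\,n^{-i/q}(\log n)^j.
\end{equation}
We may take $q$ even. The support condition is harmless, since a cut-off equal to 1 near $M$ changes the integral by an exponentially small amount.

Inserting \eqref{AGV} in \eqref{bounded A} gives an expansion of the type stated in (b), with all powers of $n$ below $D/2$. Near any $x_0\in M$ we have $F-f\leq C|x-x_0|^2$, so $\e{nf}\Tr\e{-\beta H_n}$ is bounded away from zero. Its expansion therefore has a non-zero leading term $c\,n^\alpha(\log n)^m$ with $\alpha\geq0$. No larger term occurs for any other $A$, because $|\Phi_n(A)|\leq\e{\|A\|}$. This proves (b).

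In the same way, for smooth $\phi$, the bounded quantity $\int\phi\,\dd\nu_n$ is a ratio of two expansions \eqref{AGV}. The denominator has a non-zero leading term, and the numerator has no larger term. All later terms are smaller by a factor $O(1/\log n)$, so the ratio converges at this rate. Since smooth functions are dense, $\nu_n$ converges weakly, and the limit $\mu$ is clearly supported on $M$.

The entire functions $h\mapsto\Phi_n(hA)$ are locally bounded, so their derivatives at $0$ converge too. By permutation invariance, $\langle X(A)^l\rangle_{n,\beta}=\langle A_1\cdots A_l\rangle_{n,\beta}+O(1/n)$. The operators $A^{\otimes l}$, with $A$ arbitrary, span the permutation-invariant operators. The claim on reduced density matrices follows. \qed

\begin{proof}[Proof of Corollary \ref{cor MB}]
Apply the ordinary Laplace method to \eqref{def nu} and \eqref{bounded A} in the normal directions. A component of dimension $r'$ contributes to \eqref{bounded A} the factor $\e{-nf}(n/2\pi)^{r'/2}$ times a series in $1/n$, whose first term is $\int b_0(\det G^\perp)^{-1/2}\dd\mathrm{vol}$.
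\end{proof}

\section{The Perturbed Interchange Model -- Proof of Theorem \ref{thm ex}}\label{sec example}

With $m_a=\Tr\rho S^{(a)}$ and $F^0=\Tr\rho\log\rho-\frac\beta2\Tr\rho^2$, we have
\[
F=F^0+\tfrac12\beta\gamma(m_1^2+m_2^2),\qquad u_1=\text{const}+\tfrac12\beta\gamma\Tr\rho(S^{(3)})^2.
\]
As a function of the eigenvalues, $F^0$ is the free energy of the Curie--Weiss--Potts model. Its global minimisers are known, and they are non-degenerate for all $\beta$ when $d\geq3$ \cite[Section 2]{EW}. For $\beta>\beta_{\rm c}$ they give the set $\caO$. The normal space of $\caO$ at $\rho$ consists of the elements of $E$ that commute with $\rho$. Each of these can be diagonalised together with $\rho$, so $\Hess F^0$ is positive definite on the normal space.

On $\caO$ we have $m_a=zs_a$, and $s_1,s_2$ have common zeros. This identifies $M$. The map $\psi\mapsto(s_1,s_2)$ is a submersion at a point of $M$, unless $\psi$ is annihilated by a non-zero real combination of $S^{(1)}$ and $S^{(2)}$. Near $\caO$ we write $\rho=\rho_\psi+\zeta$, with $\zeta$ normal to $\caO$.

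(a) For half-integer spin, no such combination has a kernel. So $M$ is a manifold of dimension $4S-2$, and $(\zeta,m_1,m_2)$ are transversal coordinates. By unitary invariance, the Gaussian integral over them does not depend on $\psi$. Hence the normalised measures $\e{-nF}\dd x$ converge to a multiple of $\delta(s_1)\delta(s_2)\dd\psi$. Since $\det\rho$ is constant on $\caO$, it remains to compute $\chi(JG)$. The range of $\Hess F^0$ is the normal space, on which $J$ vanishes. Thus
\[
JGB=\beta\gamma\sum_{a=1,2}(S^{(a)}\cdot B)\,[\rho,S^{(a)}].
\]
The non-zero eigenvalues of this operator are those of the $2\times2$ matrix with entries $\beta\gamma\Tr\rho[S^{(a)},S^{(b)}]$, namely $\pm\beta\gamma m_3$. This gives the formula for $\mu$.

(b) For $S=1$, the points where the map fails to be a submersion form the circle $\caC$. Away from $\caC$, the set $M$ is a surface with non-degenerate transversal Hessian. As $D=8$, a small neighbourhood of any point of $M\setminus\caC$ contributes $\asymp n^{-3}$ to $\int\e{-n(F-f)}\dd x$. Near $\caC$ we use the coordinates
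\[
\psi\propto(\e{\ii\varphi}\cos t,\;y_1+\ii y_2,\e{-\ii\varphi}\sin t),\qquad t=\tfrac\pi4+y_3.
\]
Then $s_1^2+s_2^2\asymp|(\cos t+\sin t)y_1+\ii(\cos t-\sin t)y_2|^2$. Since $m_a=zs_a+O(|\zeta|)$,
\[
F-f\asymp|\zeta|^2+y_1^2+y_2^2y_3^2,\qquad\zeta\in\bbR^4.
\]
So a neighbourhood of $\caC$ contributes $\asymp n^{-3}\log n$. Together with \eqref{bounded A}, this gives the order of the partition function. It also shows that $\mu$ is supported on $\caC$, where it is uniform by invariance under rotations about the third axis.

We have $m_3=0$ on $\caC$, so $\Phi_n(S^{(3)})=1+O(1/\log n)$ by Theorem \ref{thm main}. By symmetry $\Phi_n(S^{(3)})=\Phi_n(-S^{(3)})$, and therefore
\[
\Phi_n(S^{(3)})-1=\int(\cosh m_3-1)\,\dd\nu_n+O(1/n).
\]
The point $\psi=(1,0,0)$ belongs to $M\setminus\caC$ and has $m_3=z$. A small neighbourhood of it has $\nu_n$-measure $\asymp1/\log n$, which gives the lower bound. \qed

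\appendix

\section{Lemma on expansions}

The following lemma is a form of Richardson extrapolation. Recall that $\eps_n=n^{-1/2}$.

\begin{lemma}\label{lem transfer}
Let $\caB_2\subset\caB_1\subset\caB_0$ be continuously embedded Banach spaces such that, for some $\theta\in(0,1)$ and all $\phi\in\caB_2$,
\[
\|\phi\|_{\caB_1}\leq C\|\phi\|_{\caB_0}^\theta\|\phi\|_{\caB_2}^{1-\theta}.
\]
Suppose that $\|\phi_n\|_{\caB_2}=O(\eps_n^{-p})$ for some $p\geq0$, and that $\phi_n=\sum_{j<N}c_j\eps_n^j+O(\eps_n^N)$ in $\caB_0$ for every $N$. Then $c_j\in\caB_1$, and the same expansion holds in $\caB_1$.
\end{lemma}

\begin{proof}
Fix a non-integer $N'>0$, and an integer $N$ with $\theta N-(1-\theta)p\geq N'$. Let $\sum_{j<N}b_{j,n}t^j$ be the polynomial that takes the value $\phi_{l^2n}$ at $t=\eps_n/l$, for $l=1,\dots,N$. Each $\eps_n^jb_{j,n}$ is a linear combination of these values, with coefficients independent of $n$. Hence
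\[
\|b_{j,n}\|_{\caB_2}=O(\eps_n^{-p-j}),\qquad\|b_{j,n}-c_j\|_{\caB_0}=O(\eps_n^{N-j}).
\]
It follows that $\|b_{j,n'}-b_{j,n}\|_{\caB_1}=O(\eps_n^{N'-j})$ whenever $n\leq n'\leq2n$. We sum over dyadic scales. For $j<N'$, the sequence $b_{j,n}$ converges in $\caB_1$, necessarily to $c_j$, with error $O(\eps_n^{N'-j})$. For $j>N'$ we get $\|b_{j,n}\|_{\caB_1}=O(\eps_n^{N'-j})$. Therefore
\[
\phi_n=\sum_{j<N}b_{j,n}\eps_n^j=\sum_{j<N'}c_j\eps_n^j+O(\eps_n^{N'})\quad\text{in }\caB_1.\qedhere
\]
\end{proof}

\section{Proof of the Gaussian formula \eqref{a0 lambda}}\label{app gauss}

We keep the notation of Section \ref{sec regular}. Let $V=\Hess v(x_v)$. Then $G_\la=G_0+\la V$, where $G_0$ is the Hessian of $\Tr\rho\log\rho$. By Step 2, the Taylor coefficients of $a_0(\la)$ are obtained from \eqref{dyson} by replacing $W$ with $\frac12Y\cdot VY$ and summing over pairings.

Put $\tilde\tau_a=\tau_a-\Tr\rho\tau_a$. The pairing of $Y_a(t)$ with $Y_b(t')$ is $c_{ab}(t'-t)$, where
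\[
c_{ab}(t)=\Tr\rho^{1-t}\tilde\tau_a\rho^t\tilde\tau_b\quad\text{for }0<t<1,
\]
extended with period 1. The factors $A\cdot Y$ sit at time $0$. Two factors at the same time occur only in symmetrised order, so their pairing is $\frac12(c(0+)+c(1-))$. By Dirichlet's theorem this equals $\sum_m\hat c_m$, where $\hat c_m=\int_0^1c(t)\e{-2\pi\ii mt}\dd t$. All sums and products over $m\in\mathbb Z$ are taken symmetrically.

In Fourier modes, the exponent in \eqref{dyson} is $-\frac\la2$ times the quadratic form with matrices $V_0=V$ and $V_m=V-\kappa$ for $m\neq0$. A pairing splits into cycles, and into chains that join two factors $A\cdot Y$. Summing over the number $j$ of quadratic vertices in each, we get
\[
\log a_0(\la)=\sum_{j\geq1}\frac{(-\la)^j}{2j}\sum_m\Tr(\hat c_mV_m)^j
+\frac{\la^2}2\sum_{j\geq0}(-\la)^j\sum_mA\cdot(\hat c_mV_m)^j\hat c_mA.
\]
Since $\sum_m\|\hat c_m\|^2<\infty$, for small $\la$ this gives
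\begin{equation}\label{wick}
a_0(\la)=\prod_m\det(1+\la\hat c_mV_m)^{-1/2}\,
\exp\Bigl\{\frac{\la^2}2\sum_mA\cdot(1+\la\hat c_mV_m)^{-1}\hat c_mA\Bigr\}.
\end{equation}

The operator $G_0$ is the derivative of the map that sends $\rho$ to the traceless part of $\log\rho$. The inverse map $B\mapsto\e B/\Tr\e B$ has derivative $\hat c_0$, so $\hat c_0=G_0^{-1}$. Differentiating $[\rho,\log\rho]=0$ gives $JG_0=[\log\rho,\,\cdot\,]$. Work in a basis where $\rho=\operatorname{diag}(p_1,\dots,p_d)$. For $m\neq0$, the operator $\hat c_m$ multiplies the $(i,j)$ entry of a matrix by $(p_i-p_j)/(\log p_i-\log p_j-2\pi\ii m)$. That is, $\hat c_m=(JG_0-2\pi\ii m)^{-1}J$. Consequently, for $m\neq0$,
\[
1+\la\hat c_mV_m=(JG_0-2\pi\ii m)^{-1}(L_\la-2\pi\ii m),\quad
(1+\la\hat c_mV_m)^{-1}\hat c_m=(L_\la-2\pi\ii m)^{-1}J.
\]
We insert these in \eqref{wick}, and use the product formula for $\sinh$ and the partial fraction expansion of $\coth$:
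\[
a_0(\la)=\Bigl(\frac{\det G_0}{\det G_\la}\Bigr)^{1/2}\frac{\chi(L_\la)}{\chi(JG_0)}\,
\exp\Bigl\{\tfrac12\la^2A\cdot\bigl(G_\la^{-1}+g(L_\la)J\bigr)A\Bigr\}.
\]

It remains to simplify the constant. Let $l_{ij}=(\log p_i-\log p_j)/(p_i-p_j)$, read as $1/p_i$ when $p_i=p_j$. The operator $G_0$ multiplies off-diagonal entries by $l_{ij}$. On traceless diagonal matrices it is the form $\sum_iB_{ii}^2/p_i$, whose determinant is $(d\det\rho)^{-1}$. Hence
\[
(\det G_0)^{1/2}=(d\det\rho)^{-1/2}\prod_{i<j}l_{ij},\qquad
\chi(JG_0)=\prod_{i<j}l_{ij}\sqrt{p_ip_j}.
\]
The ratio of these two quantities is $d^{-1/2}(\det\rho)^{-d/2}$, and \eqref{a0 lambda} follows. \qed

\end{document}
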